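\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand\p{\partial}
\newcommand{\al}{\alpha}
\newcommand{\dt}{\delta}
\newcommand{\lm}{\lambda}
\newcommand{\res}{\mathrm{Res}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\fg{\mathfrak{g}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\slr{\widehat{\mathfrak{sl}}_r}
\newcommand\sx{\mathsf{x}}
\newcommand\sy{\mathsf{y}}
\newcommand\sz{\mathsf{z}}
\newcommand{\bs}{\mathbf{s}}
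\newcommand{\bt}{\mathbf{t}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\vac}{|0\rangle}

\allowdisplaybreaks \numberwithin{equation}{section}

\begin{document}

\title[Complete systems of equations]{Complete systems of equations for reductions of the KP-mKP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extended $r$-reduced KP hierarchy and the $(n,m)$-reduced KP-mKP hierarchy were put into bilinear form by Geng, Hu and Wu. For the former, with any number of wave functions, we determine the ideal of all constant coefficient polynomial differential equations of the tau functions: it is generated by the bilinear equations of the mKP hierarchy and some explicit linear equations. This gives all Hirota equations and, for one wave function, their number in each degree. The single solution given by the open intersection numbers satisfies no further equation of this kind, so Alexandrov's conjecture extends to equations of arbitrary degree. We also find all Hirota equations between the two tau functions of the $(n,m)$-reduction.
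\end{abstract}
\maketitle

\section{Introduction}

Hierarchies of Kadomtsev-Petviashvili (KP) type can be written as Hirota equations of tau functions, and a classical problem is to find all equations that these tau functions obey. For the Gelfand-Dickey hierarchies and several other reductions, the Hirota equations were counted by means of characters of affine Lie algebras \cite{DJKM,JM,Kac}. The method applies because the tau functions form the orbit of a highest weight vector.

This paper treats the problem for two reductions of the KP-mKP hierarchy of \cite{GHW2024}. The first one is the extended $r$-reduced KP hierarchy \cite{BY}, that is,
\begin{equation}\label{ext}
\frac{\p L}{\p s_k}=\left[(L^{k/r})_{\ge0},L\right],\quad
\frac{\p\psi}{\p s_k}=(L^{k/r})_{\ge0}(\psi),\qquad k\ge1,
\end{equation}
where $r\ge2$ and
\[
L=\p^r+u_1\p^{r-2}+\dots+u_{r-1},\quad \p=\frac{\p}{\p x},\quad x=s_1 .
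\]
Its tau functions are the Gelfand-Dickey tau function $\tau_0$ and $\tau_1=\psi\tau_0$. The wave function $\psi$ need not be an eigenfunction of $L$, so the pairs $(\tau_0,\tau_1)$ do not form an orbit of the loop group. The case $r=2$ is the Burgers-KdV hierarchy, one solution of which generates the open intersection numbers \cite{Bur2015,Bur2016,BT,PST}.

Alexandrov \cite{Ale} conjectured that the equations of the open KdV hierarchy follow from the bilinear identity of the modified KP (mKP) hierarchy. Geng, Hu and Wu \cite{GHW} confirmed this. They proved that \eqref{ext} is equivalent to the mKP identity with $\tau_0$ independent of $s_r,s_{2r},\dots$, and they derived from it a series of further bilinear identities. Virasoro constraints were later obtained in the same framework in \cite{FGW}. An equivalence of this kind identifies two sets of solutions. It does not say which other equations hold, whether they lie in the ideal generated by the known ones, or whether the solution of geometric interest satisfies additional ones.

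We settle these questions. Take $N$ wave functions $\psi_1,\dots,\psi_N$ and the Wronskian tau functions $\tau_i=\tau_0\mathrm{Wr}(\psi_1,\dots,\psi_i)$. All equations below have constant coefficients.
\begin{enumerate}
\item The ideal of all polynomial differential equations of $\tau_0,\dots,\tau_N$ is generated by the mKP equations \eqref{mKP} and the linear equations \eqref{lin} (Theorem~\ref{thm-ideal}). No radical is taken and no tau function is inverted.
\item The Hirota equations $P(D)\tau_0\cdot\tau_N=0$ are exactly the linear combinations of those of the mKP hierarchy multiplied by powers of $D_r$. For $N=1$ they are counted by an infinite product of modulus $r+2$ (Theorem~\ref{thm-hir}).
\item For $N=1$, the single solution with $L=\p^r+rx$ and $\psi=1$ at $s_2=s_3=\dots=0$ satisfies only the equations in this ideal (Theorem~\ref{thm-top}). For $r=2$ it is the solution given by the open intersection numbers.
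\end{enumerate}

The second reduction is the $(n,m)$-reduced KP-mKP hierarchy, whose bilinear identities were also found in \cite{GHW}. We prove that these identities and the reduction constraints span all Hirota equations between its two tau functions (Theorem~\ref{thm-nm}).

The case $N=0$ of the first result concerns the affine Grassmannian inside the Sato Grassmannian, and we do not claim it as new. Its linear equations were found by Kreiman, Lakshmibai, Magyar and Weyman \cite{KLMW}, and Muthiah, Weekes and Yacobi \cite{MWY} proved that they define it as an ind-scheme. In our approach this case amounts to Frenkel's level-rank duality \cite{Fre}. To reach $N\ge1$ we use a variant of the Dunkl operators that Cherednik, Arakawa, Suzuki and Tsuchiya attached to modules over affine Lie algebras \cite{AST,Che,Suz}. The main point is that these operators preserve the intertwiners built from creation fermions.

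The paper is arranged as follows. Section~2 collects the facts needed on tau functions and free fermions. Section~3 proves a spanning theorem in the Fock space. Section~4 deduces the three results above, and Section~5 treats the $(n,m)$-reduction. Some remaining questions are listed in the last section.

\section{Tau functions and free fermions}

\subsection{The extended $r$-reduced KP hierarchy}
Functions are formal power series in $\bs=(s_1,s_2,\dots)$. We write $\p_k=\p/\p s_k$,
\[
\xi(\bs;z)=\sum_{k\ge1}s_kz^k,\qquad [z^{-1}]=\Big(\frac1z,\frac1{2z^2},\frac1{3z^3},\dots\Big).
\]
A solution $L$ of the first equations in \eqref{ext} has an invertible tau function $\tau_0$ that is independent of all $s_{rl}$; see \cite{Dic}. The Baker-Akhiezer function
\[
w(\bs;z)=\frac{\tau_0(\bs-[z^{-1}])}{\tau_0(\bs)}e^{\xi(\bs;z)}
\]
solves the second equations in \eqref{ext}. Moreover $\p_1\p_k\log\tau_0=\res_\p L^{k/r}$, and all second derivatives of $\log\tau_0$ are universal differential polynomials in $u_1,\dots,u_{r-1}$.

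Fix $N\ge0$. Let $\psi_1,\dots,\psi_N$ solve the second equations in \eqref{ext}, and put
\[
\tau_i=\tau_0\,\mathrm{Wr}(\psi_1,\dots,\psi_i),\quad 1\le i\le N,
\]
with the Wronskian taken in $x$. We call $(\tau_0,\dots,\tau_N)$ a \emph{solution}. Our $\tau_0,\tau_1$ are denoted by $\tau_1,\tau_2$ in \cite{GHW}. It is well known (see \cite{JM,KvdL}) that solutions satisfy the equations of the mKP hierarchy
\begin{equation}\label{mKP}
\res_z\left(z^{i-j}\tau_i(\bs-[z^{-1}])\tau_j(\bs'+[z^{-1}])e^{\xi(\bs-\bs';z)}\right)=0,\quad N\ge i\ge j\ge0 .
\end{equation}

Define differential operators $Q_k$ by
\[
\sum_{k\ge0}Q_k\zeta^k=\exp\Big(-\sum_{l\ge1}\frac{\zeta^l}{l}\p_{rl}\Big).
\]
This shift of the times fixes $\tau_0$. It sends $\psi_j$ to $(1-\zeta\p_r)\psi_j$, because $\p_{rl}\psi_j=L^l\psi_j=\p_r^l\psi_j$. So it sends $\tau_i$ to a polynomial in $\zeta$ of degree at most $i$, that is,
\begin{equation}\label{lin}
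Q_k\tau_i=0,\quad k>i .
\end{equation}
For $i=0$ these equations amount to $\p_{rl}\tau_0=0$, and for $i=1$ to $\p_{rl}\tau_1=\p_r^l\tau_1$.

\subsection{Free fermions and level-rank duality}
Let $\theta_k,\theta_k^*$ $(k\in\Z)$ be free fermions, whose only nonzero anticommutators are $[\theta_k,\theta_k^*]_+=1$. The vacuum $\vac$ is annihilated by $\theta_k$ for $k<0$ and by $\theta_k^*$ for $k\ge0$. In the Fock space $F=\bigoplus_{i\in\Z}F_i$, the subspace $F_i$ of charge $i$ is identified with $\C[\bs]$, and $|i\rangle$ denotes $1\in F_i$. For $f\in F_i$ one has \cite{JM,Kac}
\begin{equation}\label{vertex}
\begin{aligned}
\sum_k z^k\theta_kf&=z^ie^{\xi(\bs;z)}f(\bs-[z^{-1}]),\\
\sum_k z^{-k-1}\theta^*_kf&=z^{-i}e^{-\xi(\bs;z)}f(\bs+[z^{-1}]).
\end{aligned}
\end{equation}
Let $H$ be the span of the $\theta_k$. Suppose that $\tau_0\in F_0$ is a polynomial tau function as above and that $\gamma_1,\dots,\gamma_N\in H$. Then $\psi_i=\gamma_i\tau_0/\tau_0$ is a linear combination of coefficients of $w$, and the corresponding solution is (see \cite{KvdL})
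\begin{equation}\label{wick}
\tau_i=\gamma_i\cdots\gamma_1\tau_0 .
\end{equation}

Now take $p\ge1$ anticommuting copies $\theta^a_k,\theta_k^{*a}$ $(1\le a\le p)$ acting on $\cF=F^{\otimes p}$, whose vacuum is again written as $\vac$. We grade $\cF$ by $\deg\theta^a_k=-\deg\theta^{*a}_k=k+\frac12$. The degrees are nonnegative and the graded components have finite dimension. For $0\le\al<r$ write $\theta^{a\al}_k=\theta^a_{\al+rk}$, and similarly for $\theta^*$. Put
\begin{align*}
E_{ab}(l)&=\sum_{\al,k}:\theta^{a\al}_{k-l}\theta^{*b\al}_k:\,,\qquad I(l)=\sum_aE_{aa}(l),\\
\tilde X_{\al\beta}(l)&=\sum_{a,k}:\theta^{a\al}_{k-l}\theta^{*a\beta}_k:\,,\qquad
X_{\al\beta}(l)=\tilde X_{\al\beta}(l)-\frac{\dt_{\al\beta}}{r}I(l).
\end{align*}
The $E_{ab}(l)$ and the $X_{\al\beta}(l)$ define commuting integrable actions of $\widehat{\gl}_p$ and $\slr$. The operator $E_{ab}(l)$ has degree $-rl$, and it is adjoint to $E_{ba}(-l)$ for the standard positive definite Hermitian form. For $l>0$, $E_{aa}(l)$ acts as $\p_{rl}$ on the $a$-th factor. By \eqref{vertex}, $E_{ab}(0)$ with $a\ne b$ is, up to sign, the residue in \eqref{mKP} applied to the factors $a$ and $b$.

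\begin{thm}[\cite{Fre}; see also \cite{Ugl}]\label{thm-lr}
The subspace of $\cF$ annihilated by all $E_{ab}(l)$ with $l>0$ is
\[
\bigoplus_{\mu}U(\gl_p)U(\slr)|\mu\rangle,\qquad |\mu\rangle=|\mu_1\rangle\otimes\dots\otimes|\mu_p\rangle,
\]
where $\mu\in\Z^p$ satisfies $\mu_1\ge\dots\ge\mu_p\ge\mu_1-r$. The vector $|\mu\rangle$ is a highest weight vector, of weight $\mu$ for $\gl_p$ and of weight $\Lambda_{\mu_1}+\dots+\Lambda_{\mu_p}$ for $\slr$ (indices modulo $r$).
\end{thm}

Let $\cO\subset F_0$ consist of the vectors $e^{c_1Y_1}\cdots e^{c_kY_k}\vac$, where the $Y_j$ are Chevalley generators of $\slr$ and $c_j\in\C$. These are polynomial tau functions of the $r$-th Gelfand-Dickey hierarchy \cite{DJKM,Kac}. The span of their $p$-th tensor powers is stable under each $e^{cY_j}$, hence
\begin{equation}\label{Omega}
\Omega:=U(\slr)\vac=\mathrm{span}\{\tau^{\otimes p}\mid\tau\in\cO\}\subset\cF .
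\end{equation}
The dependence on the $c_j$ is polynomial, so it is enough to use those $\tau$ with $\tau(0)\ne0$.

\section{A spanning theorem in the Fock space}

Let $\nu=(\nu_1\ge\dots\ge\nu_p\ge0)$ be a partition of $d$. In this section we find all $\omega\in F_{\nu_1}\otimes\dots\otimes F_{\nu_p}$ such that
\begin{equation}\label{cond}
E_{ab}(0)\omega=0\quad(a<b),\qquad Q_k^{(p)}\omega=0\quad(k>\nu_p).
\end{equation}
Here and below, a superscript $(i)$ means that an operator acts on the $i$-th tensor factor.

\subsection{Intertwiners}
The Lie algebra $\fg=\gl_p[\lm]$ acts on $\cF$ by $e_{ab}\lm^l\mapsto E_{ab}(l)$, where the $e_{ab}$ are the matrix units. Let $V=\C^p$ with basis $e_1,\dots,e_p$. Then $\fg$ also acts on
\[
W=V[\lm]^{\otimes d}=V^{\otimes d}\otimes\C[\lm_1,\dots,\lm_d].
\]
Let $\cH_\dt$ be the finite dimensional space of linear maps $W\to\cF$ that send polynomials of degree $k$ to vectors of degree $\dt-rk$. Let $\cK_\dt\subset\cH_\dt$ consist of the $\fg$-homomorphisms, and put $\cK=\bigoplus_\dt\cK_\dt$. The symmetric group $S_d$ acts on these spaces by permuting the factors $V[\lm]$. We set
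\[
e_\nu=e_1^{\otimes\nu_1}\otimes\dots\otimes e_p^{\otimes\nu_p}\in W,\qquad S_\nu=S_{\nu_1}\times\dots\times S_{\nu_p}.
\]

\begin{lem}\label{lem-ev}
(I) An $S_\nu$-invariant $\phi\in\cK$ is determined by $\phi(e_\nu)$.\\
(II) If $\omega$ satisfies \eqref{cond}, then $\omega=\phi(e_\nu)$ for some $\phi\in\cK$.
\end{lem}
\begin{proof}
We may assume that $\phi$ and $\omega$ are homogeneous of degree $\dt$. Choose $M\ge2$ with $rM>\dt$. The action of $\fg$ on the vectors of degree at most $\dt$ integrates to a rational representation $\rho$ of the connected group $G=GL_p(\C[\lm]/\lm^M)$. This group is the open subset $\det g(0)\ne0$ of the affine space of matrix polynomials $g(\lm)$ of degree less than $M$. If $g$ has columns $g_1,\dots,g_p$, then $ge_\nu=g_1^{\otimes\nu_1}\otimes\dots\otimes g_p^{\otimes\nu_p}$. These tensors span the $S_\nu$-invariants of $(V[\lm]/\lm^M)^{\otimes d}$. Since $\phi(ge_\nu)=\rho(g)\phi(e_\nu)$, item (I) follows.

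For (II), let us show that the regular function $f(g)=\rho(g)\omega$ on $G$ is a polynomial. The hypersurface $\det g(0)=0$ is irreducible, so it suffices to show that $f$ is bounded near one of its points, say $g_*=\mathrm{diag}(1,\dots,1,\lm)$.

For $g\in G$ near $g_*$, the polynomial $\det g(\lm)$ has a simple zero $-\epsilon\ne0$ near $0$. The kernel of $g(-\epsilon)$ is spanned by a vector $(c_1,\dots,c_{p-1},1)^T$ near $e_p$. Let $c$ be the identity matrix with its last column replaced by this vector. The last column of $gc$ is divisible by $\lm+\epsilon$, so
\[
gc=g'\,\mathrm{diag}(1,\dots,1,\lm+\epsilon)
\]
with $g'\in G$ near the identity. The first condition in \eqref{cond} gives $\rho(c)\omega=\omega$. By the second one,
\[
f(g)=\rho(g')\,\epsilon^{\nu_p}\exp\Big(-\sum_{l\ge1}\frac{E_{pp}(l)}{l(-\epsilon)^l}\Big)\omega
=\rho(g')\sum_{k=0}^{\nu_p}(-1)^k\epsilon^{\nu_p-k}Q_k^{(p)}\omega ,
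\]
which is bounded.

Thus $f$ is a polynomial. It is homogeneous of degree $\nu_a$ in the column $g_a$, because $\omega$ has weight $\nu$. By polarization, $f(g)=\phi(ge_\nu)$ for a unique $S_\nu$-invariant linear map $\phi$. The identity $f(g'g)=\rho(g')f(g)$ shows that $\phi$ is equivariant. This proves the lemma.
\end{proof}

Some intertwiners can be written down directly. Let $\bar H=\C^r\otimes\C[\lm]^\vee$, where $\vee$ denotes the graded dual. It has a basis $h_{\al,k}$ $(0\le\al<r,\ k\ge0)$, in which the index $k$ refers to the functional dual to $\lm^k$. Polynomials act on $\bar H$ by transposed multiplication: $\lm h_{\al,k}=h_{\al,k-1}$, with $h_{\al,-1}=0$. Define $\Theta:V^{\otimes d}\otimes\bar H^{\otimes d}\to\cF$ by
\[
\Theta\big(e_{a_1}\otimes\dots\otimes e_{a_d}\otimes h_{\al_1,k_1}\otimes\dots\otimes h_{\al_d,k_d}\big)
=\theta^{a_1\al_1}_{k_1}\cdots\theta^{a_d\al_d}_{k_d}\vac .
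\]
For $v\in\bar H^{\otimes d}$ put
\[
\phi_v(e\otimes f)=\Theta(e\otimes fv),\qquad e\in V^{\otimes d},\quad f\in\C[\lm_1,\dots,\lm_d].
\]
Since $[E_{ab}(l),\theta^{c\al}_k]=\dt_{bc}\theta^{a\al}_{k-l}$ and $\fg\vac=0$, we have $\phi_v\in\cK$. Let $\cK'\subset\cK$ be the span of the maps $Y\phi_v$ with $Y\in U(\slr)$. It is graded and stable under $S_d$. Our aim is to prove that $\cK'=\cK$.

\subsection{Dunkl operators}
Let $P_{ij}$ exchange the factors $i$ and $j$ of $V^{\otimes d}$, and let $\sigma_{ij}$ exchange $\lm_i$ and $\lm_j$. With $\kappa=p+r$, consider the operators on $W$
\[
\Delta_{ij}=\frac{1}{\lm_i-\lm_j}(1-\sigma_{ij}),\qquad
\nabla_i=\kappa\p_{\lm_i}+\sum_{j\ne i}P_{ij}\Delta_{ij}.
\]
For $\phi\in\cH_\dt$ define $\pi_{ij}\phi=\phi\circ P_{ij}\sigma_{ij}$, $\sx_i\phi=\phi\circ\lm_i$ and
\begin{equation}\label{y}
\sy_i\phi=\phi\circ\nabla_i+\sum_{l\ge0}\Big(\sum_{a,b}E_{ab}(-l-1)\,\phi\circ e_{ba}^{(i)}\lm_i^l
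+\frac1rI(-l-1)\,\phi\circ\lm_i^l\Big)
\end{equation}
(cf. \cite{AST,Che,Suz}). The sum is finite, and $\sx_i$, $\sy_i$ have degrees $-r$, $r$ respectively. Clearly $\sx_i$ preserves $\cK$. It also preserves $\cK'$, as $\sx_i\phi_v=\phi_{\lm_iv}$.

\begin{lem}\label{lem-y}
The operators $\sy_i$ preserve $\cK'$.
\end{lem}
\begin{proof}
The $\sy_i$ commute with $\slr$ and are conjugate under $S_d$, so it suffices to consider $\sy_1\phi_v$. Let $\omega'=\theta^{a_2\al_2}_{k_2}\cdots\theta^{a_d\al_d}_{k_d}\vac$. Fix $k\ge0$, and let $\chi$ be the indicator function of $\{0,\dots,k\}$. Inserting the definitions of $E$ and $\tilde X$ and moving $\theta^*$ one step to the right, we get
\begin{multline}\label{fierz}
\sum_{l=0}^k\Big(\sum_bE_{ab}(-l-1)\theta^{b\al}_{k-l}+\sum_\beta\tilde X_{\al\beta}(-l-1)\theta^{a\beta}_{k-l}\Big)\omega'\\
=\kappa(k+1)\theta^{a\al}_{k+1}\omega'
+\sum_{b,\beta,k'}\ \sum_{i+j=k+k'+1}\big(\chi(i)-\chi(j)\big)\theta^{a\beta}_i\theta^{b\al}_j\theta^{*b\beta}_{k'}\omega' .
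\end{multline}
If $k'<0$ and $\chi(i)\ne\chi(j)$, then one of $i,j$ lies strictly between $k'$ and $0$. The corresponding fermion anticommutes with all other factors and annihilates $\vac$, so these terms vanish.

If $k'\ge0$, then $\chi(i)-\chi(j)$ equals $1$ for $0\le i\le\min(k,k')$, equals $-1$ for $0\le j\le\min(k,k')$, and is zero otherwise. For $i,j\ge0$ this is minus the coefficient of $\lm_1^k\lm_2^{k'}$ in $\Delta_{12}(\lm_1^i\lm_2^j)$. Also, $\theta^{b\al}_j\theta^{*b\beta}_{k'}$ replaces a factor $\theta^{b\beta}_{k'}$ of $\omega'$ by $\theta^{b\al}_j$. Write $\theta^{a\al}_k\omega'=\Theta(e\otimes v)$ as in the definition of $\Theta$. Then the right side of \eqref{fierz} is $\Theta(e\otimes\mathcal Dv)$, where
\[
\mathcal D=\kappa\p_{\lm_1}^T-\sum_{j\ne1}P'_{1j}\Delta_{1j}^T .
\]
Here $T$ denotes the transpose, and $P'_{1j}$ exchanges two factors $\C^r$.

By linearity we may replace $v$ by $fv$. The rule $\Delta_{1j}(fg)=f\Delta_{1j}g+(\Delta_{1j}f)\sigma_{1j}g$ gives
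\[
\mathcal D(fv)=f\mathcal Dv-\kappa(\p_{\lm_1}f)v+\sum_{j\ne1}P'_{1j}\sigma_{1j}^T\big((\Delta_{1j}f)v\big).
\]
The operator $P'_{1j}\sigma^T_{1j}$ exchanges two factors $\bar H$. Since the fermions anticommute, inside $\Theta$ it can be replaced by $-P_{1j}$. Therefore
\[
\Theta(e\otimes\mathcal D(fv))=(\phi_{\mathcal Dv}-\phi_v\circ\nabla_1)(e\otimes f).
\]
Substituting $\tilde X_{\al\beta}=X_{\al\beta}+\dt_{\al\beta}I/r$ on the left side of \eqref{fierz}, we obtain
\[
\sy_1\phi_v=\phi_{\mathcal Dv}-\sum_{l\ge0}\sum_{\al,\beta}X_{\al\beta}(-l-1)\,\phi_{v_{\al\beta l}},
\qquad v_{\al\beta l}=e^{(1)}_{\beta\al}\lm_1^lv,
\]
where the $e_{\beta\al}$ are the matrix units of $\C^r$. This finite sum belongs to $\cK'$.
\end{proof}

The next lemma adapts the usual triangularity of Cherednik operators \cite{Opd}.

\begin{lem}\label{lem-z}
The eigenvalues of $\sz_i=\sy_i\sx_i+\sum_{j<i}\pi_{ij}$ on $\cH_\dt$ are integers greater than $-p$.
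\end{lem}
\begin{proof}
Put $Z_i=\lm_i\nabla_i+\sum_{j<i}P_{ij}\sigma_{ij}$, which preserves the degree in $W$. By \eqref{y}, the values of $\sz_i\phi-\phi\circ Z_i$ in a given degree depend only on the values of $\phi$ in higher degrees. So every eigenvalue of $\sz_i$ is an eigenvalue of $Z_i$.

Consider a monomial $\lm_1^{k_1}\cdots\lm_d^{k_d}$ and work modulo monomials with smaller $\sum_jk_j^2$. Then $\lm_i\Delta_{ij}$ acts as $1$, $0$ or $-\sigma_{ij}$, according as $k_i>k_j$, $k_i=k_j$ or $k_i<k_j$. For $j<i$ the term $-\sigma_{ij}$ cancels in $Z_i$. Each remaining exchange of unequal exponents moves the larger exponent to the smaller index, and so decreases $\sum_jjk_j$. Thus $Z_i$ is block triangular, with diagonal blocks
\[
\kappa k_i+\sum_{j\in J}P_{ij},\qquad J=\{j\mid k_j<k_i\}\cup\{j<i\mid k_j=k_i\}.
\]
The sum over $J$ is conjugate to a Jucys-Murphy element. By Schur-Weyl duality, its eigenvalues on $V^{\otimes d}$ are contents of boxes of Young diagrams with at most $p$ rows. These are integers not less than $1-p$.
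\end{proof}

\begin{thm}\label{thm-K}
One has $\cK=\cK'$.
\end{thm}
\begin{proof}
We use induction on $\dt$, noting that $\cK_\dt=0$ for $\dt<0$. If $\cK_{\dt-r}=\cK'_{\dt-r}$, then Lemma~\ref{lem-y} gives
\begin{equation}\label{ind}
\sy_i\sx_i\cK_\dt\subset\cK'_\dt,\quad 1\le i\le d.
\end{equation}
Let us show that no irreducible $S_d$-module occurs in $\cK_\dt/\cK'_\dt$.

First, a module whose Young diagram has more than $p$ rows contains the sign representation of $S_{p+1}$. Suppose that $\phi\in\cK_\dt$ is antisymmetric under $S_{p+1}$ modulo $\cK'_\dt$. Then $(\sz_{p+1}+p)\phi\in\cK'_\dt$ by \eqref{ind}. The operator $\sz_{p+1}+p$ preserves $\cK'_\dt$, and it is invertible on $\cH_\dt$ by Lemma~\ref{lem-z}. Hence $\phi\in\cK'_\dt$.

Second, a module whose diagram $\nu$ has at most $p$ rows contains a nonzero $S_\nu$-invariant vector. Let $A\supset A'$ be the images of the $S_\nu$-invariants of $\cK_\dt\supset\cK'_\dt$ under $\phi\mapsto\phi(e_\nu)$. By Lemma~\ref{lem-ev}(I), it remains to show that $A=A'$. Since $\nabla_ie_\nu=0$, every $\phi\in\cK$ satisfies
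\[
\sum_i(\sy_i\sx_i\phi)(e_\nu)=C\phi(e_\nu),\quad
C=\sum_{l\ge1}\Big(\sum_{a,b}E_{ab}(-l)E_{ba}(l)+\frac1rI(-l)I(l)\Big).
\]
The operator $\sum_i\sy_i\sx_i$ commutes with $S_d$, so \eqref{ind} yields $CA\subset A'$. As $C$ is self-adjoint, $A=CA\oplus(A\cap\ker C)$.

Let $\omega\in A\cap\ker C$. By positivity, $E_{ab}(l)\omega=0$ for all $l>0$. Since $\omega$ lies in a $\gl_p$-homomorphic image of $V^{\otimes d}$, only partitions $\mu$ of $d$ contribute to its decomposition in Theorem~\ref{thm-lr}. For such $\mu$ the vector $|\mu\rangle$ lies in the image of $\Theta$. This image is stable under $\gl_p$, and its part of weight $\nu$ is $\Theta(e_\nu\otimes\bar H^{\otimes d})$. Hence $\omega=\phi'(e_\nu)$ with $\phi'\in\cK'_\dt$. Averaging $\phi'$ over $S_\nu$ shows that $\omega\in A'$, which completes the proof.
\end{proof}

\begin{cor}\label{cor-span}
Every $\omega$ satisfying \eqref{cond} is a linear combination of tensors $\tau_{\nu_1}\otimes\dots\otimes\tau_{\nu_p}$ built from polynomial solutions.
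\end{cor}
\begin{proof}
Identify $V\otimes H$ with the span of all $\theta^a_k$; it is stable under commutators with $\slr$. By Lemma~\ref{lem-ev}(II) and Theorem~\ref{thm-K}, $\omega$ lies in the image of the multiplication map
\[
{\textstyle\bigwedge^d}(V\otimes H_0)\otimes\Omega\to\cF
\]
for a sufficiently large finite dimensional $H_0\subset H$. This map is $\gl_p$-equivariant, and $\gl_p$ acts trivially on $\Omega$. By complete reducibility, $\omega$ is the image of a highest weight vector of weight $\nu$.

By the skew Cauchy formula, the highest weight vectors of weight $\nu$ in $\bigwedge^d(V\otimes H_0)$ form an irreducible $GL(H_0)$-module. They are therefore spanned by the products $\bigwedge_{a=1}^p\bigwedge_{i=1}^{\nu_a}(e_a\otimes\gamma_i)$ with $\gamma_i\in H_0$. By \eqref{wick}, such a product sends $\tau_0^{\otimes p}$ to $\pm\tau_{\nu_1}\otimes\dots\otimes\tau_{\nu_p}$. The result now follows from \eqref{Omega}.
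\end{proof}

\section{The equations of the extended $r$-reduced KP hierarchy}

\subsection{Polynomial equations}
Let $\cA$ be the polynomial ring over $\C$ in the symbols $\tau_0,\dots,\tau_N$ and all their derivatives. Let $\cI\subset\cA$ be the differential ideal generated by the left sides of \eqref{lin} and by the Hirota equations contained in \eqref{mKP}. The latter are the coefficients in $\by$ after the substitution $(\bs,\bs')\mapsto(\bs-\by,\bs+\by)$. For $N\ge\nu_1\ge\dots\ge\nu_p\ge0$, let $\cA_\nu$ be spanned by the products of $p$ derivatives, one of each of $\tau_{\nu_1},\dots,\tau_{\nu_p}$.

\begin{thm}\label{thm-ideal}
An element $R\in\cA$ vanishes on all solutions if and only if $R\in\cI$. Moreover, if such an $R$ belongs to $\cA_\nu$, then among the generators \eqref{lin} only those with $i=\nu_p$ are needed.
\end{thm}
\begin{proof}
We saw in Section~2 that $\cI$ vanishes on solutions. Conversely, let $R$ vanish on all solutions. Multiplying $\tau_0,\psi_1,\dots,\psi_N$ by constants rescales the $\tau_i$ independently, so we may assume that $R\in\cA_\nu$. Let $\cI_\nu$ be the intersection of $\cA_\nu$ with the differential ideal generated by \eqref{mKP} and by \eqref{lin} with $i=\nu_p$.

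Regard $\omega\in F_{\nu_1}\otimes\dots\otimes F_{\nu_p}$ as a polynomial in $p$ sets of times, and assume that it is symmetric in the sets with equal $\nu_a$. Pair it with a monomial of $\cA_\nu$ by applying the corresponding derivatives and setting all times to zero. With $\deg\p_k=\deg s_k=k$, this is a perfect pairing of finite dimensional spaces in each degree, and
\[
\langle R,\tau_{\nu_1}\otimes\dots\otimes\tau_{\nu_p}\rangle=R(\tau_0,\dots,\tau_N)|_{\bs=0}.
\]
Each Taylor coefficient of the left sides in \eqref{cond} is the pairing of $\omega$ with an element of $\cI_\nu$. So every $\omega$ orthogonal to $\cI_\nu$ satisfies \eqref{cond}, and Corollary~\ref{cor-span} gives $\langle R,\omega\rangle=0$. Since $\cI_\nu$ is graded, it follows that $R\in\cI_\nu$.
\end{proof}

\begin{rmk}
In particular, if every term of an equation contains $\tau_0$ or one of its derivatives, then the equation lies in the differential ideal generated by \eqref{mKP} and $\p_{rl}\tau_0$. In general the equations \eqref{lin} with $i\ge1$ cannot be omitted, since the generators \eqref{mKP} are quadratic.
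\end{rmk}

\subsection{Hirota equations}
Let $N\ge1$. For $P\in\C[D]=\C[D_1,D_2,\dots]$, with $\deg D_k=k$, write as usual
\[
P(D)f\cdot g=P(\p_{\by})\big(f(\bs+\by)g(\bs-\by)\big)\big|_{\by=0}.
\]
For $l\ge0$, let $\cM_l\subset\C[D]$ be the span of the coefficients in $\by$ of
\[
G_l=\res_z\Big(z^{N+rl}e^{-2\xi(\by;z)}\exp\sum_{k\ge1}\Big(y_k+\frac{1}{kz^k}\Big)D_k\Big).
\]
Thus $\cM_0$ consists of the Hirota polynomials given by \eqref{mKP} with $(i,j)=(N,0)$. We use the notation $(a_1,\dots,a_j;q)_\infty=\prod_{i=1}^j\prod_{k\ge0}(1-a_iq^k)$.

\begin{thm}\label{thm-hir}
(I) The equation $P(D)\tau_0\cdot\tau_N=0$ holds for all solutions if and only if $P$ belongs to
\[
\cM:=\sum_{j\ge0}D_r^j\cM_0=\sum_{l\ge0}\cM_l .
\]
(II) For $N=1$, the number $h_k$ of linearly independent Hirota equations of degree $k$ is given by
\begin{equation}\label{count}
\sum_{k\ge0}h_kq^k=\frac{1-(q^2,q^{r+2},q^{2r+2};q^{r+2})_\infty}{(q;q)_\infty}.
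\end{equation}
\end{thm}
\begin{proof}
We have $\p G_l/\p y_{rj}=D_{rj}G_l-2G_{l+j}$. This shows that the two sums in (I) agree, and that $\cM$ is stable under multiplication by every $D_{rj}$.

Take $\nu=(N,0)$. Identify $\cA_\nu$ with $\C[T,D]$, where $T_k$ stands for the total derivative in $s_k$, so that $T_k+D_k$ is twice the derivative acting on $\tau_0$. By Theorem~\ref{thm-ideal}, the elements of $\cA_\nu$ vanishing on all solutions form the space
\[
\cI_\nu=\C[T]\cM_0+\sum_{l\ge1}(T_{rl}+D_{rl})\C[T,D].
\]
The substitution $T_{rl}=-D_{rl}$ therefore induces an isomorphism
\begin{equation}\label{quot}
\cA_\nu/\cI_\nu\cong\C[T_k\mid r\nmid k]\otimes\big(\C[D]/\cM\big),
\end{equation}
which proves (I).

Now let $N=1$, so that $p=2$ and $d=1$. The graded dual of $\cA_\nu/\cI_\nu$ is the space of solutions of \eqref{cond}. For $\phi\in\cK$ the vector $\phi(e_1)$ is such a solution, because $e_{12}$ and $e_{22}\lm^l$ annihilate $e_1$. By Lemma~\ref{lem-ev}, this identifies the graded dual with $\cK$.

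Multiplication by $\lm$ is surjective on $\bar H$, so $\sx_1$ is surjective on $\cK'=\cK$. Its kernel corresponds to the vectors of weight $(1,0)$ annihilated by $E_{12}(0)$ and by all $E_{ab}(l)$ with $l>0$. By Theorem~\ref{thm-lr}, these form the irreducible $\slr$-module of highest weight $\Lambda_0+\Lambda_1$, with its principal gradation. If $c(q)$ denotes its graded dimension, then the Hilbert series of \eqref{quot} is $c(q)/(1-q^r)$.

We compute $c(q)$ by the product formula in \cite[\S10.10]{Kac}. Its denominator is $(q;q)_\infty^r/(q^r;q^r)_\infty$. In its numerator the factor $1-q^k$ occurs $r-2$ times, and once more for each of the congruences $k\equiv0$, $k\equiv2$, $k\equiv-2\pmod{r+2}$ that holds. Hence
\[
c(q)=\frac{(q^r;q^r)_\infty\,(q^2,q^r,q^{r+2};q^{r+2})_\infty}{(q;q)_\infty^2}.
\]
The first factor on the right side of \eqref{quot} has Hilbert series $(q^r;q^r)_\infty/(q;q)_\infty$. So that of $\C[D]/\cM$ is $(q^2,q^{r+2},q^{2r+2};q^{r+2})_\infty/(q;q)_\infty$, and \eqref{count} follows.
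\end{proof}

\begin{exa}
For the Burgers-KdV hierarchy, \eqref{count} gives
\[
(h_2,h_3,\dots,h_8)=(1,1,3,4,8,11,17).
\]
A basis in degree $4$ is
\[
D_2(D_1^2+D_2),\qquad D_2^2+D_4,\qquad D_1^4+8D_1D_3-9D_2^2
\]
(cf. the equations listed in \cite{Ale,GHW}). In this degree $\cM_0$ is spanned by two polynomials, the coefficients of $y_1^2$ and $y_2$. Thus the multiplication by $D_r$ in Theorem~\ref{thm-hir} is necessary.
\end{exa}

\subsection{The solution given by open intersection numbers}
Let $N=1$, and consider the solution of \eqref{ext} determined by
\begin{equation}\label{init}
L|_{s_2=s_3=\dots=0}=\p^r+rx,\qquad \psi|_{s_2=s_3=\dots=0}=1 .
\end{equation}
It is the solution studied in \cite{BY,BCT}. For $r=2$, after a rescaling of the times, one can take $\tau_0$ to be the Witten-Kontsevich tau function, and $\log\psi$ is the extended generating series of the open intersection numbers \cite{Bur2015,Bur2016,BT}.

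\begin{thm}\label{thm-top}
An element of $\cA$ vanishes on the solution \eqref{init} if and only if it belongs to $\cI$.
\end{thm}
\begin{proof}
For a solution with $\psi(0)\ne0$, put $u_0=\p\log\psi$ and $\eta_k=\p_k\log\tau_0$ for $r\nmid k$. Introduce the polynomial rings in the corresponding symbols
\[
\cB=\C[\p^ku_i\mid 0\le i<r,\ k\ge0],\qquad \tilde\cB=\cB[\eta][\tau_0,\psi],
\]
where $\eta=(\eta_k)_{r\nmid k}$. By \eqref{ext} and the facts recalled in Section~2.1, the value of $R\in\cA$ on such a solution is given by a universal element of $\tilde\cB$.

We will show that evaluation on the solution \eqref{init} is injective on $\tilde\cB$. Then any $R$ vanishing on \eqref{init} vanishes on all solutions with $\psi(0)\ne0$. It vanishes on the others too: add to $\psi$ a variable multiple of the coefficient of $z^0$ in $w$, which equals $1$ at $\bs=0$. So Theorem~\ref{thm-ideal} will finish the proof.

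\emph{Step 1: injectivity on $\cB$.} Label $\p^ku_i$ by $j(i,k)=(k+1)r-i$, so that each positive integer is used once. We claim that $\p_j\p^ku_i|_{\bs=0}$ is zero for $j<j(i,k)$ and nonzero for $j=j(i,k)$. The Jacobian matrix is then triangular and invertible, and the functions $\p^ku_i$ are algebraically independent.

Restrict to $s_2=s_3=\dots=0$, and filter operators by $\deg x=r$, $\deg\p=1$. Then $L^{j/r}$ has degree $j$ and leading symbol $\ell^{j/r}$, where $\ell=z^r+rx$. The commutator $\p_jL$ has degree at most $j-1$. Its symbol in this degree is the Poisson bracket
\[
r\,\p_z(\ell^{j/r})_{\ge0}-rz^{r-1}\p_x(\ell^{j/r})_{\ge0}
=rj\left(z^{r-1}(\ell^{j/r-1})_{<0}\right)_{\ge0}.
\]
For $i\ge1$ the monomial $x^k\p^{r-1-i}$ has degree $j(i,k)-1$. Its coefficient in $\p_jL$ is thus zero for $j<j(i,k)$, and equals $r^{k+1}j\binom{k-i/r}{k}\ne0$ for $j=j(i,k)$. For $i=0$, note that $\p_j\log\psi=(L^{j/r})_{\ge0}(1)$ is a polynomial in $x$ of degree at most $j/r$, with leading term $(rx)^{j/r}$ when $r\mid j$. The claim follows.

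\emph{Step 2: the variables $\eta_k$.} This step and the next follow the classical argument of Ostrowski and Kolchin \cite{Kol}. Extend $\p$ to $\tilde\cB$ by
\[
\p\eta_k=\res_\p L^{k/r},\qquad \p\tau_0=\eta_1\tau_0,\qquad \p\psi=u_0\psi .
\]
Let $\Bbbk$ be the fraction field of $\cB$. The kernel of the evaluation is a $\p$-stable prime ideal. It contains neither $\tau_0$ nor $\psi$, and by Step~1 it meets $\cB$ in $0$. So it is enough to prove that $\Bbbk[\eta][\tau_0^{\pm1},\psi^{\pm1}]$ has no nonzero proper $\p$-stable ideal.

We first prove this for $\Bbbk[\eta]$. Order monomials by degree, with $\deg\eta_k=k$, and then lexicographically. In a nonzero $\p$-stable ideal take a monic element $f$ with the least leading monomial. Then $\p f=0$ by minimality. Suppose that $f\ne1$. The operators $\p/\p\eta_k$ commute with $\p$, and applying some of them to $f$ gives an element $\sum c_k\eta_k+g$ annihilated by $\p$, where $c_k,g\in\Bbbk$ and not all $c_k$ vanish. Then $c_k\in\C$ and
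\[
\sum_kc_k\res_\p L^{k/r}=-\p g .
\]
So all variational derivatives of the left side vanish, and its part free of derivatives is constant. For $\res_\p L^{k/r}$ this part is $\res_z(z^r+u_1z^{r-2}+\dots+u_{r-1})^{k/r}$. It is homogeneous of weight $k+1$, where $u_i$ has weight $i+1$. For $k=jr+i$ with $0<i<r$, it contains $u_iu_{r-1}^j$ with a nonzero coefficient. Hence all $c_k$ vanish, a contradiction.

\emph{Step 3: the variables $\tau_0$ and $\psi$.} In a nonzero $\p$-stable ideal of $\Bbbk[\eta][\tau_0^{\pm1},\psi^{\pm1}]$, choose a nonzero $f=\sum f_{ab}\tau_0^a\psi^b$ with the fewest terms and with $f_{00}\ne0$. Consider all elements of the ideal whose support is contained in that of $f$. Their coefficients at $(0,0)$ form a nonzero $\p$-stable ideal of $\Bbbk[\eta]$, so by Step~2 we may assume $f_{00}=1$. Then $\p f$ has fewer terms, and hence
\[
\p f_{ab}=-(a\eta_1+bu_0)f_{ab}.
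\]
A nonzero $f_{ab}$ thus generates a $\p$-stable ideal of $\Bbbk[\eta]$. It is therefore a unit, so $f_{ab}\in\Bbbk$ and $a=0$. If $f_{ab}\notin\C$, the left side would involve a derivative of some $u_i$ of higher order than any on the right side. So $f_{ab}\in\C$ and $b=0$. We conclude that $f=1$, as required.
\end{proof}

\begin{cor}
The Hirota equations $P(D)\tau_0\cdot\tau_1=0$ satisfied by the solution \eqref{init} are exactly those with $P\in\sum_jD_r^j\cM_0$. They are counted by \eqref{count}.
\end{cor}

\begin{rmk}
The original open potential of \cite{PST} corresponds to $r=2$ and $s_4=s_6=\dots=0$. The series $B=P(D)\tau_0\cdot\tau_1$ satisfies $\p_{2l}B=\p_2^lB$, so it vanishes as soon as it vanishes for $s_4=s_6=\dots=0$. Hence the corollary also covers all Hirota equations of that potential.
\end{rmk}

\section{The Hirota equations of the $(n,m)$-reduction}

Let $n,m\ge1$. The $(n,m)$-reduced KP-mKP hierarchy has two tau functions $\hat\tau_1,\hat\tau_2$, depending on $\bt=(\bt_1,\bt_2)$ with $\bt_i=(t_{i,1},t_{i,2},\dots)$. We use two results of \cite[Section~3]{GHW}. First, the hierarchy is equivalent to
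\begin{multline}\label{nm}
\res_z\left(z^{nl-1}\hat\tau_1(\bt_1-[z^{-1}],\bt_2)\hat\tau_2(\bt_1'+[z^{-1}],\bt_2')e^{\xi(\bt_1-\bt_1';z)}\right)\\
=\res_z\left(z^{ml-1}\hat\tau_2(\bt_1,\bt_2-[z^{-1}])\hat\tau_1(\bt_1',\bt_2'+[z^{-1}])e^{\xi(\bt_2-\bt_2';z)}\right)
\end{multline}
for all $l\ge0$. Second, the operators $d_l=\p/\p t_{1,nl}+\p/\p t_{2,ml}$ with $l\ge1$ annihilate the symbols of the two dressing operators, which are
\begin{equation}\label{symb}
\hat\tau_1(\bt_1-[z^{-1}],\bt_2)/\hat\tau_1(\bt),\qquad \hat\tau_2(\bt_1,\bt_2-[z^{-1}])/\hat\tau_1(\bt).
\end{equation}

Substitute $(\bt,\bt')\mapsto(\bt+\by,\bt-\by)$ in \eqref{nm} and expand in $\by$. Let $\cN$ be the linear span of the resulting Hirota polynomials in the variables $D_{1,k},D_{2,k}$.

\begin{thm}\label{thm-nm}
The equation $P(D)\hat\tau_1\cdot\hat\tau_2=0$ holds for all solutions of the $(n,m)$-reduced KP-mKP hierarchy if and only if
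\[
P\in\cN+\sum_{l\ge1}(D_{1,nl}+D_{2,ml})\,\C[D].
\]
\end{thm}
\begin{proof}
Since $d_l$ annihilates \eqref{symb}, we have $d_l\log\hat\tau_1=d_l\log\hat\tau_2$. This function is invariant under both shifts in \eqref{symb}, so it is constant. Hence every multiple of $D_{1,nl}+D_{2,ml}$ is a Hirota equation, and the condition is sufficient.

For the converse, take $r=n+m$ and $p=2$ in Section~2.2. Divide the fermions into two species: $\theta^{a\al}_k$ is the mode $\al+nk$ of the first species if $\al<n$, and the mode $\al-n+mk$ of the second species otherwise. Bosonizing each species gives $F=\bigoplus F_{i,j}$ with $F_{i,j}\cong\C[\bt]$. It also gives a decomposition $\cF\cong\cF_1\otimes\cF_2$ of $\fg$-modules, with one factor for each species. We now assign the degrees $m(k+\frac12)$ and $n(k+\frac12)$ to the $k$-th modes of the first and the second species. Then $\deg t_{1,k}=mk$, $\deg t_{2,k}=nk$ and $\deg E_{ab}(l)=-nml$.

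For $\omega\in F_{0,0}\otimes F_{1,-1}$, let $\hat\omega$ be the sum of $\omega$ and its flip in $F_{1,-1}\otimes F_{0,0}$. Consider the linear conditions
\begin{equation}\label{nmlin}
E_{11}(l)\hat\omega=E_{22}(l)\hat\omega=0,\qquad \mathrm{pr}\,E_{12}(l)\hat\omega=0,\qquad l\ge0,
\end{equation}
where $\mathrm{pr}$ is the projection to $F_{1,0}\otimes F_{0,-1}$. For $l\ge1$, $E_{aa}(l)$ acts as $d_l$ on the $a$-th factor. For $\omega=\hat\tau_1\otimes\hat\tau_2$ the last condition is exactly \eqref{nm}, by \eqref{vertex}; the two sides come from the two species. If $\tau\in\cO$, then $\tau\otimes\tau$ is $\fg$-invariant, so the components $(\tau_{0,0},\tau_{1,-1})$ satisfy \eqref{nm}. We claim that the tensors $\tau_{0,0}\otimes\tau_{1,-1}$ span all solutions of \eqref{nmlin}.

Let $A\subset\cF_1$ and $B\subset\cF_2$ be the subspaces of total charge $1$ and $-1$. They are sums of finite dimensional $\mathfrak{sl}_2$-modules with odd weights, and we indicate the weights by subscripts. Then
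\[
\hat\omega\in(A_{-1}\otimes B_1)\oplus(A_1\otimes B_{-1}),\qquad F_{1,0}\otimes F_{0,-1}=A_1\otimes B_1 .
\]
Take a homogeneous solution of \eqref{nmlin}, and view $\hat\omega$ as a pair of maps $(A^\vee)_{\pm1}\to B_{\pm1}$ with graphs $\Gamma_{\pm1}\subset A^\vee\oplus B$. The conditions \eqref{nmlin} and their flips say that
\[
E_{aa}(l)\Gamma_{\pm1}\subset\Gamma_{\pm1},\qquad E_{12}(l)\Gamma_{-1}\subset\Gamma_1,\qquad E_{21}(l)\Gamma_1\subset\Gamma_{-1}.
\]

Let $\Gamma$ be the $\fg$-module generated by $\Gamma_1$ and $\Gamma_{-1}$. Consider a monomial in the $E_{ab}(l)$ that takes one of the weights $\pm1$ to one of the weights $\pm1$. Modulo shorter monomials, it can be reordered so that raising and lowering factors alternate and all intermediate weights are $\pm1$. By induction on the length, the weight spaces of $\Gamma$ of weights $\pm1$ are just $\Gamma_{\pm1}$.

Every nonzero submodule or quotient of $A^\vee$ or $B$ has a nonzero vector of weight $1$. Hence $\Gamma\cap B=0$ and $\Gamma$ projects onto $A^\vee$. So $\Gamma$ is the graph of a homogeneous $\fg$-homomorphism $A^\vee\to B$ extending $\hat\omega$. The degrees in $A$ and $B$ are nonnegative, so this homomorphism is an element of $A\otimes B\subset\cF$. Being $\fg$-invariant, it lies in $\Omega$ by Theorem~\ref{thm-lr}. Taking the component in $F_{0,0}\otimes F_{1,-1}$ and using \eqref{Omega}, we obtain the claim.

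Now let $P$ be a Hirota equation of the hierarchy. It holds for every pair $(\tau_{0,0},\tau_{1,-1})$, since either one of these polynomials is zero or both become invertible after a translation of the times. As in the proofs of Theorems~\ref{thm-ideal} and~\ref{thm-hir}, pair $\C[T,D]$ with $F_{0,0}\otimes F_{1,-1}$. By the claim, $P$ is orthogonal to all solutions of \eqref{nmlin}. Therefore it lies in the sum of $\C[T]\cN$ and the ideal generated by all $T_{1,nl}+T_{2,ml}$ and $D_{1,nl}+D_{2,ml}$. Setting $T=0$ completes the proof.
\end{proof}

\section{Concluding remarks}

For the extended $r$-reduced KP hierarchy, the mKP equations and the linear equations \eqref{lin} generate all constant coefficient polynomial relations among the tau functions. With one wave function this remains true for the single solution \eqref{init}. The restriction to constant coefficients is essential there, because this solution obeys Virasoro constraints whose coefficients depend on the times \cite{Bur2015,FGW}.

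Several questions are not answered here. We have counted the Hirota equations only for $N=1$. For $N\ge2$ the count is equivalent to finding the graded dimension of the $S_N$-invariants of $\cK$ with $p=2$ and $d=N$. One could also allow wave functions and adjoint wave functions at the same time. Finally, Theorem~\ref{thm-nm} covers the equations that are linear in each of $\hat\tau_1$ and $\hat\tau_2$, and generators for the full ideal of the $(n,m)$-reduction remain to be found.

\end{document}
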